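\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Basin of attraction and logarithmic mass scaling\\
at the black-hole threshold of the Einstein cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spherical cloud of counterrotating particles admits an exact self-similar solution at the threshold of black hole formation, and its black hole mass has been argued to scale with exponent $3/2$. We analyse this threshold without approximation. The regular data that approach the self-similar solution form an explicit set of codimension three, and its spherical modes have growth rates $2/3,1/3,0,-1/3,\dots$. The $3/2$ law is always accompanied by shell crossing, which invalidates the model. If shells do not cross, analytic families of data have a mass gap, while in smooth families transverse to the threshold the mass vanishes as $1/\ln^{2}|p-p^{*}|$ or more slowly. We construct asymptotically flat solutions that obey this logarithmic law and are free of shell crossing for all time.
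\end{abstract}
\maketitle

The threshold of black hole formation is usually understood in terms of a self-similar solution~\cite{choptuik,kha}. Members of a one-parameter family of data pass close to this solution when the parameter $p$ is near a critical value $p^{*}$. If the solution has just one growing mode, proportional to $|t|^{-\kappa}$, the black hole mass is expected to scale as $M_{\rm BH}\propto|p-p^{*}|^{1/\kappa}$. Most of the evidence for this picture is numerical. See~\cite{review} for a review and~\cite{ku,cr} for recent theorems on thresholds.

The Einstein cluster of counterrotating particles~\cite{einstein,dbe} allows an exact test. Harada, Iguchi and Nakao~\cite{hin} solved it by quadrature and found that the fate of the central region changes when $\lambda$, the central ratio of specific angular momentum to mass, passes through 4. Harada and Mahajan~\cite{hm} found the unique self-similar solution with an analytic centre at this value, which we call the threshold solution. They left open how other solutions approach it. Mahajan {\it et al.}~\cite{mhjn} derived $M_{\rm BH}\propto|p-p^{*}|^{3/2}$ under the assumption that shells do not cross, and checked this assumption numerically for selected data. Gair~\cite{gair} gave several necessary conditions for avoiding shell crossing, and recent work monitors it numerically~\cite{ostrowski}.

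Here we first identify all regular data that approach the threshold solution and obtain its spherical spectrum. We then prove that the assumption behind the $3/2$ law fails near the threshold, and derive the law that replaces it. Finally we construct solutions that realise the new law.

We label the shells by their conserved Misner-Sharp mass $m$ and write the metric as
\begin{equation}
ds^{2}=-e^{2\nu}dt^{2}+\frac{h^{2}J^{2}}{1+2E}dm^{2}+R^{2}d\Omega^{2}.
\label{metric}
\end{equation}
Here $J=R'$ and $h^{2}=1+L^{2}/R^{2}$, where $E(m)$ and $L(m)$ are the specific energy and angular momentum. A dot and a prime denote $\partial_{t}|_{m}$ and $\partial_{m}|_{t}$. The field equations are~\cite{hin,hm}
\begin{equation}
\nu'=-J\partial_{R}\ln h,\qquad (he^{-\nu}\dot R)^{2}=W,
\label{field}
\end{equation}
where, with $S=R/m$ and $q=L^{2}/m^{2}$,
\begin{equation}
W=1+2E-\Big(1-\frac{2}{S}\Big)h^{2}
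=2E+\frac{2}{S}-\frac{q}{S^{2}}+\frac{2q}{S^{3}}.
\label{W}
\end{equation}
The density is $\epsilon=1/(4\pi R^{2}J)$, so shell crossing is the vanishing of $J$ at $R>0$.

We need a form of the solution that remains valid through a bounce. The following is equivalent to that of~\cite{gair}. Define $\theta$ and $\chi$ by $\dot\theta=he^{\nu}$ and $\dot\chi=LL'e^{\nu}/(hR^{2})$, both vanishing on the initial surface. The first of Eqs.~(\ref{field}) says that $(he^{\nu})'=\dot\chi$, and hence $\theta'=\chi$. In the coordinates $(\theta,m)$ we therefore have
\begin{gather}
\partial_{\theta}R=\pm\frac{\sqrt{W}}{h^{2}},\qquad
\partial_{\theta}\chi=\frac{LL'}{h^{2}R^{2}},
\label{shell}\\
J=\partial_{m}R|_{\theta}+\chi\,\partial_{\theta}R,
\label{J}
\end{gather}
and $e^{\nu}dt=(d\theta-\chi dm)/h$. The motion is continued through turning points by the second-order form of the equation for $R$. Conversely, Eqs.~(\ref{shell}) and (\ref{J}) define a solution wherever $R$ and $J$ are positive, because an integrating factor for $d\theta-\chi dm$ locally restores $t$ and Eqs.~(\ref{field}).

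We call the data {\it crossing-free} if $J>0$ on every shell $m>0$ for as long as $R>0$. As in~\cite{hin,hm,mhjn}, shells are followed by Eq.~(\ref{shell}) also after the centre has become singular. We define $M_{\rm BH}$ as the supremum of $m$ over the shells that reach $R=0$.

Let $\theta_{\mp}(m,R)$ and $\chi_{\mp}(m,R)$ be the values of $\theta$ and $\chi$ when a shell passes the radius $R$ inwards (upper sign) or outwards (lower sign). By Eq.~(\ref{J}), the quantity $G=h^{2}J/\sqrt{W}$ takes the values
\begin{equation}
G_{-}=\partial_{m}\theta_{-}-\chi_{-},\qquad
G_{+}=\chi_{+}-\partial_{m}\theta_{+}
\label{Gpm}
\end{equation}
on the two legs. Differentiating with respect to $R$ and writing $D=m\,d/dm$, we recover on either leg the quadrature of~\cite{magli,hin},
\begin{gather}
\partial_{S}G=nW^{-3/2},
\label{G}\\
n=\frac{h^{4}}{S}+h^{2}DE-\frac{(1+2E)(q+\frac12Dq)}{S^{2}}.
\nonumber
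\end{gather}
The threshold solution has $E=0$, $q=16$, $W=2(S-4)^{2}/S^{3}$ and $G=G_{*}(S)$ for $S>4$, where
\begin{equation}
G_{*}=\frac{\sqrt{S}\,(S^{2}-16S+144)}{3\sqrt{2}\,(S-4)}
+4\sqrt{2}\ln\frac{\sqrt{S}+2}{\sqrt{S}-2}>0.
\label{Gstar}
\end{equation}
We denote its $J$ by $J_{*}$. The scalars $E$, $q$ and $J$, as functions of $m$ and $S$, determine the metric of the infalling region. We say that a solution {\it approaches} the threshold solution if $(E,q,J)\to(0,16,J_{*})$ as $m\to0$ at each fixed $S>4$.

Regular data are smooth in $x=m^{2/3}$. They consist of the initial radius $m^{1/3}\rho(x)$, the energy $E=xu(x)$ and $q$, where $\rho$, $u$ and $xq$ are $C^{\infty}$ for $x\ge0$:
\begin{gather}
\rho=\rho_{0}+\rho_{1}x+\cdots,\qquad u=u_{0}+u_{1}x+\cdots,\nonumber\\
q=q_{-1}/x+q_{0}+q_{1}x+\cdots,
\end{gather}
with $\rho_{0}>0$ and $q_{-1}\ge0$. Data are close if these three functions and their derivatives are close. We always assume that the centre is initially contracting, so that $\dot R<0$ near it and $W/x$ has a positive limit there. The condition $q_{-1}=0$ is the condition $L_{4}=0$ of~\cite{hm}. When it holds, $q_{0}=\lambda^{2}$ and the centre becomes singular in finite time~\cite{hin}. We call data with $q_{-1}=0$ and $\lambda=4$ {\it threshold data}.

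Let us determine the infall for $q_{-1}=0$. Put $H=G_{-}-S/(3\sqrt{W})$. Equation~(\ref{G}) becomes $\partial_{S}H=\tilde nW^{-3/2}$, where
\begin{gather}
\tilde n=DE-\frac23E+\frac{N}{S^{2}}+\frac{q}{3S^{3}}+\frac{q^{2}}{S^{5}},
\label{ntilde}\\
N=qDE-(1+2E)\big(q+\tfrac12Dq\big)+\tfrac23q.\nonumber
\end{gather}
In terms of $v=xS=R/m^{1/3}$ and $y=1/S$, this reads $\partial_{S}H=S^{-1/2}\Phi(x,v,y)$ with
\begin{equation}
\Phi=\frac{\frac23v^{2}\,du/dx+N+\frac13qy+q^{2}y^{3}}
{(2+2uv-qy+2qy^{2})^{3/2}}.
\end{equation}
Fix $\bar S$ such that $2-\lambda^{2}y+2\lambda^{2}y^{2}>0$ for $0\le y\le1/\bar S$. For $\lambda=4$, any $\bar S>4$ will do. Contraction of the centre gives $2+2u_{0}v>0$ for $0\le v\le\rho_{0}$. Since $vy=x$, one of $v$ and $y$ is at most $\sqrt{x}$. Hence, for small $x$, the denominator is bounded away from zero from the initial value $S_{\rm i}=\rho/x$ down to $\bar S$, and it remains so if $x$, $v$ or $y$ is decreased independently. With $\Phi_{0}=\Phi(0,0,0)$, Taylor's theorem gives
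\[
\Phi=\Phi(0,v,0)+[\Phi(0,0,y)-\Phi_{0}]+O(x+vy).
\]
We integrate the three terms over $dS/\sqrt{S}$ from $S$ to $S_{\rm i}$. The last contributes $O(x^{1/2})$. In the second we can replace $S_{\rm i}$ by $\infty$ with the same error. The first contributes
\[
x^{-1/2}\!\int_{0}^{\rho_{0}}\!\Phi(0,v,0)\frac{dv}{\sqrt{v}}
-2\Phi_{0}\sqrt{S}+O(x^{1/2}+v\sqrt{S}).
\]
On the initial surface $J-S/3=\frac23d\rho/dx$ and $h^{2}=1+O(x^{2})$, so that
\[
H(S_{\rm i})=\tfrac23\rho_{1}(2u_{0}+2/\rho_{0})^{-1/2}x^{-1/2}+O(x^{1/2}).
\]
Collecting these terms, we obtain for $\bar S\le S\le S_{\rm i}$
\begin{equation}
G_{-}=b\,m^{-1/3}+G_{\lambda}(S)+O(m^{1/3}+vS^{3/2}),
\label{infall}
\end{equation}
where
\begin{equation}
b=\frac{2\rho_{1}}{3\sqrt{2u_{0}+2/\rho_{0}}}
+\int_{0}^{\rho_{0}}\!\frac{(\lambda^{2}-2u_{1}v^{2})\,dv}{3\sqrt{v}\,(2+2u_{0}v)^{3/2}}
\label{b}
\end{equation}
and
\begin{align*}
G_{\lambda}={}&\frac{S}{3\sqrt{W}}\bigg|_{E=0,\,q=\lambda^{2}}+2\Phi_{0}\sqrt{S}\\
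&-\int_{S}^{\infty}[\Phi(0,0,1/s)-\Phi_{0}]\frac{ds}{\sqrt{s}}.
\end{align*}
The error is uniform for data that have bounded derivatives and a common lower bound on the denominator of $\Phi$. For $E=0$ we have $b=\sqrt{2\rho_{0}}\,(\rho_{1}+\lambda^{2}/2)/3$. In the special case $E=0$, $L=4m$, this coefficient appears in Eq.~(46) of~\cite{hin}.

The function $G_{\lambda}$ is continuous in $\lambda$. It solves Eq.~(\ref{G}) with $E=0$ and $q=\lambda^{2}$, and its expansion at large $S$ has no constant term. The expansion of $G_{*}$ has none either, so $G_{4}=G_{*}$. Moreover, $G_{*}/S^{3/2}$ is bounded below for $S\ge\bar S$. Since $q\to16$ holds only for threshold data, Eq.~(\ref{infall}) proves our first result.

{\it Regular contracting data approach the threshold solution if and only if
\begin{equation}
q_{-1}=0,\qquad \lambda=4,\qquad b=0.
\label{basin}
\end{equation}
In that case $J/J_{*}=1+O(v^{1/2})$ as $v\to0$, uniformly for $S\ge\bar S>4$, up to and including the centre.}

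No smallness of the data is assumed. The three conditions are independent, because $b$ is affine in $\rho_{1}$ with nonzero slope. Generic threshold data thus miss the threshold solution. For $b<0$ their shells cross during the infall, and for $b>0$ the rescaled density $\epsilon R^{2}$ tends to zero at fixed $S$.

Let us see the same three conditions in the linear spectrum. Along a surface of constant $t$ we have $dv/dx=\frac32(J-S/3)$. Regularity of the centre therefore means that $E/x$, $xq$ and $J-S/3$ are smooth in $(x,v)$ at $x=0$, $v>0$. Given the first two, the last is equivalent to smoothness of $x^{1/2}H$. Consider a perturbation of the threshold solution of the form
\[
(\delta E,\delta q,\delta H)=x^{j}(c_{1},c_{2},g(S)),
\]
with $j$ complex. It contains no gauge part, since all the variables are scalars. Linearising $\partial_{S}H=\tilde nW^{-3/2}$ and integrating term by term, we get $g=c_{1}g_{1}+c_{2}g_{2}+c_{3}$, with
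\begin{align*}
g_{1}&=S^{5/2}\big[\tfrac{\sqrt2}{15}(j-1)+O(1/S)\big],\\
g_{2}&=S^{1/2}\big[-\tfrac{\sqrt2}{6}(j+1)+O(1/S)\big].
\end{align*}
The brackets are power series in $1/S=x/v$ that converge for all $S>4$.

Regularity of $\delta E$ allows $c_{1}\ne0$ only for $j=1,2,\dots$, and that of $\delta q$ allows $c_{2}\ne0$ only for $j=-1,0,\dots$. For these values, $x^{j+1/2}g_{1}$ and $x^{j+1/2}g_{2}$ respectively are smooth, thanks to the factors $j\mp1$. Hence $c_{3}\ne0$ is allowed exactly when $j+\frac12=0,1,\dots$. At fixed $S$ we have $x^{j}\propto|t|^{-\kappa}$ with $\kappa=-2j/3$, where $t=0$ at the formation of the singularity. The complete spectrum of regular spherical modes is thus
\begin{equation}
\kappa=\tfrac23,\ \tfrac13,\ 0,\ -\tfrac13,\ -\tfrac23,\ \dots.
\label{spectrum}
\end{equation}
The values $-\frac23,-\frac43,\dots$ are double and the others are simple. The two growing modes and the neutral one correspond to $q_{-1}$, $b$ and $\lambda-4$. The single-mode argument for a power law therefore does not apply, and we must follow the shells further.

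Put $\eta=|E|+|DE|+|q-16|+|Dq|$ and consider shells with $\eta\le\eta_{0}$, a small numerical constant. Since $\partial_{S}W=-2(S^{2}-qS+3q)/S^{4}$, the only stationary points of $W$ are a nondegenerate minimum at some $S_{c}$ near 4 and a maximum near 12. The height of the barrier is
\begin{equation}
\Delta\equiv-W(S_{c})=\frac{q-16}{32}-2E+O\big((q-16)^{2}\big).
\label{Delta}
\end{equation}
A shell that starts inwards from $S>14$ plunges to $R=0$ if $\Delta<0$ and tends to $S_{c}$ if $\Delta=0$. If $\Delta>0$, it bounces and passes $S=14$ again. We write $\Lambda=-\ln|\Delta|$.

For $13\le S\le14$, define $\Gamma=G_{-}(S)+G_{+}(S)$ on a bouncing shell and $\Gamma=G_{-}(S)-G_{-}(2)$ on a plunging one. Let $I[\varphi]=\int\varphi W^{-1/2}|dS|$, taken along the motion between the two points concerned. In both cases Eqs.~(\ref{shell}) and (\ref{Gpm}) give
\begin{equation}
\Gamma=\big(q+\tfrac12Dq\big)I[S^{-2}]-\partial_{m}\big(mI[h^{2}]\big),
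\label{Gamma0}
\end{equation}
where the derivative is taken at fixed end radii $R$. The initial density profile has dropped out.

To differentiate $I$, we need the exact form of its singularity at $\Delta=0$. Near $S_{c}$ there is an analytic coordinate $z$ such that $W=z^{2}-\Delta$, and $dS/dz=4\sqrt{2}$ at $z=0$ when $q=16$. We expand $\varphi\,dS=\sum_{l}\varphi_{l}z^{l}dz$ and use repeatedly
\[
\int\frac{z^{l}dz}{\sqrt{W}}=\frac{z^{l-1}\sqrt{W}}{l}
+\frac{l-1}{l}\,\Delta\int\frac{z^{l-2}dz}{\sqrt{W}}.
\]
This gives $\int\varphi\,dS/\sqrt{W}=a_{\varphi}\int dz/\sqrt{W}+Q\sqrt{W}$. For $|z|\le z_{1}$ and $|\Delta|\le z_{1}^{2}$, the $l$th term contributes at most $|\varphi_{l}|z_{1}^{l}$ to $a_{\varphi}$ and $l|\varphi_{l}|z_{1}^{l-1}$ to $Q$. For small fixed $z_{1}$, both series therefore converge uniformly for complex $(E,q)$ near $(0,16)$, and their sums are analytic.

On the part of the path with $|z|\le z_{1}$, we have $\int|dz|/\sqrt{W}=\Lambda+2\ln(z_{1}+\sqrt{z_{1}^{2}-\Delta})$ for either sign of $\Delta$. The term $Q\sqrt{W}$ vanishes at a turning point, and the rest of the path avoids the zeros of $W$. Hence
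\[
I[\varphi]=a_{\varphi}(E,q)\Lambda+B_{\varphi},\qquad
a_{\varphi}(0,16)=4\sqrt{2}\,\varphi(4),
\]
where in each case $B_{\varphi}$ is analytic in $E$, $q$ and the end points, even at $\Delta=0$. Substitution into Eq.~(\ref{Gamma0}) yields
\begin{equation}
\Gamma=-a\,(D\Lambda+\mu\Lambda)+O(1),
\label{Gamma}
\end{equation}
with an absolute bound on the remainder. Here $a=a_{h^{2}}=8\sqrt{2}+O(\eta)$ and
\[
\mu=1+D\ln a-\big(q+\tfrac12Dq\big)\frac{a_{S^{-2}}}{a}=\frac12+O(\eta).
\]

For crossing-free data, $\Gamma>0$ on each bouncing shell. We take $\eta_{0}$ so small that $\frac14\le\mu\le1$. Then there is a numerical constant $C$ such that
\begin{equation}
D\Lambda\le-\mu(\Lambda-C)\qquad\mbox{wherever }\Delta>0.
\label{key}
\end{equation}
Reducing $\eta_{0}$ again, we may assume $\Lambda\ge C+1$. In particular, a positive barrier must grow outwards.

This inequality has a simple meaning. At late times the threshold solution tends to the static cluster $ds^{2}=-R\,d{\cal T}^{2}+2dR^{2}+R^{2}d\Omega^{2}$~\cite{khi,hm}. To leading order, a shell stays near its circular orbit for the Killing time ${\cal T}=4\sqrt{m}\,\Lambda$, and Eq.~(\ref{key}) requires the outer shells to leave first.

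Let us apply Eq.~(\ref{key}) to data close to a given set of threshold data. Suppose first that $q_{-1}>0$, and take the shell with $q_{-1}/x=\eta_{0}/4$. As the data tend to the threshold data, this shell has $E,DE\to0$, $q\to16+\eta_{0}/4$ and $Dq\to-\eta_{0}/6$. Thus $\Delta>0$ and $D\Delta<0$, and the data are not crossing-free.

Suppose next that $q_{-1}=0$ and that the data are crossing-free. There is an $m_{1}$, common to all nearby data, such that the shells with $m\le m_{1}$ start inwards from $S>14$ and have $\eta\le\eta_{0}$. If $\Delta$ is positive at some $m<m_{1}$, it increases from there to $m_{1}$, and Eq.~(\ref{key}) gives $\Lambda(m)-C\ge(m_{1}/m)^{1/4}$. This excludes $\lambda>4$, for which $\Delta$ has a positive limit at $m=0$. So all nearby data with $q_{-1}>0$ or $\lambda>4$ develop shell crossing, on a shell that is never trapped. The remaining data develop a singular centre. A comparable inevitability of shell crossing is known for weakly charged dust~\cite{ori}.

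Now consider any family of regular contracting data that depends smoothly on $p$. Suppose that it contains a sequence of crossing-free members with $p\to p^{*}$ and $0<M_{\rm BH}\to0$. The member $p^{*}$ must consist of threshold data. Indeed, if it had $q_{-1}>0$ or $\lambda>4$, all nearby members would have $W(4)=2E+(16-q)/32<0$ on a fixed interval of small $m$, and none of those shells would plunge. If it had $q_{-1}=0$ and $\lambda<4$, a fixed small shell would have $W>0$ all the way to $R=0$, for all nearby $p$.

By the preceding argument, the members of the sequence eventually have $q_{-1}=0$ and $\lambda\le4$. We may therefore delete the term $q_{-1}/x$ from the whole family. Then $\Delta$ is smooth in $(x,p)$, and along the sequence
\begin{equation}
\Delta(M_{\rm BH};p)=0,\qquad
\Delta\ge0\ \mbox{ for }M_{\rm BH}\le m\le m_{1}.
\label{edge}
\end{equation}

Call the family transverse if $dq_{0}/dp\ne0$ at $p^{*}$. In that case we can take $p=16-\lambda^{2}$, so that $p^{*}=0$ and $p>0$ along the sequence. Equation~(\ref{Delta}) gives $\partial_{p}\Delta\to-1/32$ as $(x,p)\to0$, and so
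\begin{equation}
\Delta(M_{\rm BH};0)=[1+o(1)]\,p/32>0.
\label{mass}
\end{equation}
By continuity, Eq.~(\ref{key}) also holds for the member $p=0$. Together with Eq.~(\ref{mass}), it shows that this member has $\Delta>0$ on all of $(0,m_{1}]$. For it $\mu=\frac12+O(m^{2/3})$, so the integrating factor of Eq.~(\ref{key}) is $\sqrt{m}\,[1+O(m^{2/3})]$. The product of this factor with $\Lambda-C$ is positive and does not decrease as $m$ decreases. Hence the limit
\begin{equation}
T=\lim_{m\to0}\sqrt{m}\,\Lambda(m;0),\qquad 0<T\le\infty,
\label{T}
\end{equation}
exists. Taking the logarithm of Eq.~(\ref{mass}), we find $\sqrt{M_{\rm BH}}\,\ln(1/p)\to T$.

Suppose instead that the family is real analytic in $(x,p)$, whether transverse or not. We may assume $p^{*}=0$ and, after passing to a subsequence and choosing a sign, $p>0$. Since some shells plunge, $\Delta$ is not identically zero. Thus $\Delta=p^{k}\Delta_{1}(x,p)$ with $\Delta_{1}(x,0)=cx^{l}+\cdots$, $c\ne0$ and $k+l\ge1$. Equation~(\ref{edge}) forces $c>0$. At fixed small $x$, $D\Lambda$ tends to $-2l/3+O(x)$ as $p\to0$. But $\Lambda$ becomes arbitrarily large if we take first $x$ and then $p$ small. This contradicts Eq.~(\ref{key}), and we have our second result.

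{\it In an analytic family, no sequence of crossing-free members has $p\to p^{*}$ and $0<M_{\rm BH}\to0$. In a smooth transverse family, every such sequence satisfies
\begin{equation}
M_{\rm BH}\ln^{2}|p-p^{*}|\to T^{2},
\label{law}
\end{equation}
where $0<T\le\infty$ is fixed by the threshold data through Eq.~(\ref{T}).}

No power law is compatible with Eq.~(\ref{law}). The law of~\cite{mhjn} comes from Eq.~(\ref{mass}) when $\Delta(m;0)=cx+\cdots$ with $c>0$, which gives $M_{\rm BH}\simeq(p/32c)^{3/2}$. Such data have $T=0$. Therefore every member of such a family sufficiently close to the threshold develops shell crossing, whatever its initial density profile.

It remains to show that Eq.~(\ref{law}) is realised with finite $T$. In some unit of mass, take $T\ge1$ and
\begin{gather}
E=0,\qquad q=16-p+f(m),\nonumber\\
f=\exp\big(-Tm^{-1/2}+m^{-2/5}\big),
\label{family}
\end{gather}
for $m\le M_{0}$ and $0\le p<f(M_{0})$. Outside the shell $M_{0}$ we attach the Schwarzschild solution, which is possible because the radial pressure vanishes~\cite{hin}. For $\rho$ we take any smooth profile, which may depend smoothly on $p$, such that $b\ge0$. A homogeneous ball is allowed.

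These data are regular, since $f$ is smooth in $x$ and vanishes to all orders at $x=0$. For small $M_{0}$, each $x$-derivative of $f$ is bounded uniformly in $T\ge1$. We also have $D\ln f\ge1$, so that $Dq>0$, and $\eta\to0$ uniformly as $M_{0}\to0$. All the estimates below are uniform in $p$ and $T$.

For $E=0$ we have
\[
S^{5}n=(S^{2}+q)^{2}-\big(q+\tfrac12Dq\big)S^{3},
\]
which has at most two positive zeros by Descartes' rule of signs. At $\eta=0$ it equals $(S-4)(S^{3}-12S^{2}-16S-64)$. So for small $\eta$ there are exactly two, $S_{1}$ near 4 and $S_{2}$ in $(13,14)$. By Eq.~(\ref{G}), $G$ decreases with $S$ between them and increases elsewhere. Equations~(\ref{Gstar}) and (\ref{infall}) give, for small $M_{0}$,
\begin{equation}
0<G_{-}(S_{2})\le\mbox{const}\times m^{-1/3}.
\label{GS2}
\end{equation}
Hence $J>0$ on the ingoing leg wherever $S\ge S_{1}$. From now on we evaluate $\Gamma$ at $S=S_{2}$.

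A shell with $q<16$ plunges. Here $|\Delta|$ decreases outwards, so $D\Lambda>0$ and Eq.~(\ref{Gamma}) gives
\[
G_{-}(2)=G_{-}(S_{2})-\Gamma\ge a\mu\Lambda-O(1).
\]
The integral of $nW^{-3/2}$ over $0<S<2$ is bounded, because the integrand is $O(S^{-1/2})$. For small $M_{0}$, $\Lambda$ is large, and so $G_{-}$ has a positive limit as $S\to0$. Since $G_{-}$ increases on $(0,S_{1})$, it is positive along the whole shell.

A shell with $q\ge16$ never goes below $S_{\rm t}=(q+\sqrt{q^{2}-16q})/4$. At this point $S^{2}+q=qS/2$, so that
\[
S^{5}n=qS^{2}(q/4-S)-\tfrac12S^{3}Dq<0.
\]
Thus $S_{1}<S_{\rm t}<S_{2}$, and the ingoing leg is free of crossing. This settles the shell with $q=16$. For $q>16$, Eq.~(\ref{J}) gives $J=d(mS_{\rm t})/dm>0$ at the turning point, and we need only show that $G_{+}(S_{2})>0$.

For $E=0$, $\Delta$ is $q-16=f-p$ times a positive analytic function of $q$. Put $s=p/f$, so that $0\le s<1$. Then
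\[
(D+\mu)\ln(1-s)=\frac{s\,D\ln f}{1-s}+\mu\ln(1-s)\ge0,
\]
because $D\ln f\ge1\ge\mu$ and $\ln(1-s)\ge-s/(1-s)$. Also $(\mu-\frac12)\ln f$ is bounded, since $\eta\le f+Df$ on these shells. Equation~(\ref{Gamma}) now gives
\[
\frac{\Gamma}{a}\ge\Big(D+\frac12\Big)\ln f-O(1)=\frac{m^{-2/5}}{10}-O(1).
\]
For small $M_{0}$ this dominates the bound in Eq.~(\ref{GS2}). So $G_{+}(S_{2})=\Gamma-G_{-}(S_{2})>0$, and $J>0$ on the whole outgoing leg. This proves our third result.

{\it For sufficiently small $M_{0}$, all the data (\ref{family}) are crossing-free. For $p=0$, every shell $m>0$ escapes to infinity and no sphere is trapped. For $p>0$, the shells with $f(m)<p$ collapse, those with $f(m)>p$ escape, and}
\begin{equation}
TM_{\rm BH}^{-1/2}-M_{\rm BH}^{-2/5}=\ln(1/p).
\end{equation}

Hence $M_{\rm BH}\simeq T^{2}/\ln^{2}p$, and a change of scale gives any finite $T>0$. In particular, we may take $\rho=\rho_{*}+px/2$, where $\rho_{*}$ is the profile of the threshold solution on a regular surface. Then $b=0$, and the member $p=0$ approaches the threshold solution by Eq.~(\ref{basin}). As $T\to\infty$, with $p\to0$ sufficiently fast, these data converge smoothly to those of the threshold solution cut off at $M_{0}$. That solution is therefore a limit both of crossing-free dispersing clouds and of crossing-free black holes whose mass tends to zero.

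The self-similar solution of~\cite{hm} thus lies on the threshold of black hole formation within the exact model, but it attracts only data that satisfy three conditions. Where the model remains valid, the mass in a transverse family vanishes at best logarithmically, with a power 2 that does not depend on the data. Our results do not describe the evolution after shells have crossed. That requires the full Einstein-Vlasov system, in which a power law is not excluded by the present argument.

\end{document}
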